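\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[On the power spectrum of gaps between zeta zeros]{On the power spectrum of gaps between zeta zeros \\ and a prediction of Odlyzko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming only the Riemann hypothesis, we determine the low-frequency power spectrum of the sequence of gaps between zeros of the Riemann zeta-function, resolving it into individual lines. Odlyzko (1987) observed such lines numerically and attributed them to prime powers. We show that, at height $T$, prime powers carry almost all of the spectrum precisely at frequencies $o((\log\log T)^{-1/2})$. At this threshold their mass passes, according to a Poisson law, to lines indexed by other rational numbers. After a short average over the lag, we deduce Dyson's law for the covariances of gaps and, at longer range, the arithmetic formula predicted by Bohigas, Leboeuf, and S\'anchez (2001).
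\end{abstract}

\maketitle

\section{Introduction}
The gaps between zeros of the Riemann zeta-function, $\zeta(s)$, are correlated over much longer ranges than random matrix theory predicts. Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros, repeated according to multiplicity, and let $N(t)$ count those up to $t$. When $t\ge2$ is not an ordinate, we have
\begin{equation}\label{eq:RvM}
N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big),\qquad S(t)=\frac1\pi\im\log\zeta(\tfrac12+it)\ll\log t.
\end{equation}
Fix $0<\eta<\frac12$. For large $T$, put
\[
H=T^\eta,\qquad L=\log\frac{T}{2\pi},\qquad M=\frac{HL}{2\pi},\qquad \cI=\{n: T<\gamma_n\le T+H\},
\]
so that $\cI$ has $M+O(L)$ elements. The normalized gaps $\delta_n=(\gamma_{n+1}-\gamma_n)L/2\pi$ have mean close to $1$ on $\cI$. Writing $e(x)=e^{2\pi ix}$, we define their \textit{power spectrum} and their \textit{covariances} by
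\[
P(\alpha)=\frac1M\bigg|\sum_{n\in\cI}(\delta_n-1)\,e(n\alpha)\bigg|^2,\qquad
c_k=\frac1M\sum_{n,\,n+k\in\cI}(\delta_n-1)(\delta_{n+k}-1)=\int_{-1/2}^{1/2}P(\alpha)\,e(k\alpha)\d\alpha.
\]

\smallskip

Odlyzko \cite{Od} computed these statistics for a block of $10^5$ zeros beginning near the $10^{12}$th zero. For the Gaussian unitary ensemble (GUE), a conjecture of Dyson recorded in \cite{Od} gives $c_k\approx-1/(2\pi^2k^2)$. The zeros behave similarly for small $k$, but for large $k$ their covariances are far larger and take both signs. Odlyzko found sharp lines in $P(\alpha)$ at the points $(\log q)/L$, with $q$ a prime power, and argued heuristically that these account for the long-range correlations.

\smallskip

In this paper, we prove a precise form of Odlyzko's prediction and find the frequency at which it stops being correct. The results on $P(\alpha)$ are stated in Section \ref{sec:spectrum}, and those on $c_k$ in Section \ref{sec:cov}. Our only hypothesis is the Riemann hypothesis (RH). In particular, we assume nothing about pair correlation or the simplicity of zeros. A proof of RH by Alp\"oge, with Claude, formalized in Lean, was released in November 2026 (see Banks \cite{Ba}). Granting that proof, our results are unconditional. We keep RH in the statements to show the dependence.

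\subsection{Long-range statistics of zeta zeros}
The influence of primes is well understood for statistics built from the \textit{heights} of the zeros. The formula of Landau \cite{La}, made uniform by Gonek \cite{Gon}, shows that $\sum x^{i\gamma_n}$ is large when $x$ is a prime power. Montgomery \cite{Mo} evaluated the form factor of the zeros at frequencies below $1$. Rodgers \cite{Ro} and Ford and Zaharescu \cite{FZ} found the arithmetic terms in smooth counts of the differences $\gamma_m-\gamma_n$. Berry \cite{Be} predicted that primes govern the variance of the number of zeros in long intervals.

\smallskip

In Odlyzko's statistics, the variable is instead the \textit{index} $n$. In this setting, Fujii \cite{Fu} estimated moments of $\gamma_{n+k}-\gamma_n$. The covariances are essentially second differences of the variance of this quantity, and they are too small to be detected by such estimates. Bohigas, Leboeuf, and S\'anchez \cite{BLS} derived a formula for $c_k$ by semiclassical heuristics. Rela\~no et al.~\cite{RG} conjectured a \textit{$1/f$ law} for chaotic spectra, which in our normalization says that $P(\alpha)$ is on average proportional to $\alpha$ near $0$. The spectrum for unitary random matrices was found by Riser, Osipov, and Kanzieper \cite{ROK}. We know of no earlier proof of an asymptotic formula for $P(\alpha)$ or $c_k$ in the case of $\zeta(s)$.

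\smallskip

The two kinds of statistics are not interchangeable. By \eqref{eq:RvM}, passing from the height to the index changes the phase at frequency $\alpha$ by about $2\pi\alpha S(\gamma_n)$, which typically has size $\alpha\sqrt{\log\log T}$.

\subsection{The power spectrum of the gaps}\label{sec:spectrum}
For a positive rational number $r=a/b$ in lowest terms, let $h(r)=ab$ be its \textit{height}, let $\omega(r)$ be the number of distinct primes dividing $ab$, and put
\[
\alpha_r=\frac{\log r}{L},\qquad m(r)=L^{-2\alpha_r^2}\prod_{p^\nu\|ab}\frac{\alpha_r^2}{\nu^2p^\nu}.
\]
Let $\cR$ be the set of rationals $r>1$ with $h(r)\le H$. We define
\[
P_0(\alpha)=\sum_{r\in\cR}m(r)\,K(\alpha-\alpha_r),\qquad\text{where}\quad K(\beta)=M\Big(\frac{\sin\pi M\beta}{\pi M\beta}\Big)^2.
\]
The kernel $K$ has integral $1$ and width about $1/M$, which is the resolution of a sample of $M$ gaps. Thus $P_0$ has a line of mass $m(r)$ at each point $\alpha_r$. Throughout, implied constants may depend on $\eta$.

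\begin{theorem}\label{thm:lines}
Assume RH. Uniformly for $1/L\le\kappa\le\frac12$, we have
\[
\int_0^\kappa\big|P(\alpha)-P_0(\alpha)\big|\d\alpha\ll\kappa^3\log\frac1\kappa.
\]
\end{theorem}

The mass of $P_0$ on $[0,\kappa]$ has order $\kappa^2$, so this is an asymptotic formula whenever $\kappa\to0$, however slowly. Since the absolute value is inside the integral, no smoothing is involved. For example, taking $\kappa\asymp1/L$, we see that the line at a fixed prime power $q$ has mass asymptotic to $\Lambda^2(q)/(qL^2)$.

\smallskip

At higher frequencies the factor $L^{-2\alpha_r^2}$ damps these lines, like the Debye--Waller factor for a vibrating crystal. The next theorem shows where the mass goes. For $j\ge0$, let $\Omega_j$ be the set of $\alpha$ within $H^{-1/2}$ of a point $\alpha_r$ with $r>1$, $h(r)\le H^{1/10}$, and $\omega(r)=j+1$. In particular, $\Omega_0$ is a thin neighborhood of the prime power lines. Let $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$.

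\begin{theorem}\label{thm:poisson}
Assume RH, and suppose that $\kappa\to0$ and $\kappa L\to\infty$ as $T\to\infty$. Then
\[
\int_0^\kappa P(\alpha)\d\alpha\sim\frac{\kappa^2}{2}
\qquad\text{and}\qquad
\int_{\Omega_j\cap[0,\kappa]}P(\alpha)\d\alpha=\int_0^\kappa\alpha\,\pi_j(2\alpha^2\log L)\d\alpha+o(\kappa^2),
\]
uniformly for $j\ge0$. In particular, the proportion of the spectrum on $[0,\kappa]$ carried by the prime powers is
\[
\frac{1-e^{-\lambda}}{\lambda}+o(1),\qquad\text{where }\ \lambda=2\kappa^2\log L.
\]
\end{theorem}

The first formula is the $1/f$ law for the zeta zeros. The last shows that the prime powers carry almost all of the spectrum if $\kappa\sqrt{\log\log T}\to0$, and almost none of it if $\kappa\sqrt{\log\log T}\to\infty$.

\subsection{A prediction of Odlyzko}\label{sec:cov}
We now turn to the covariances. Fix a smooth, even, real function $\phi$, supported in $[-1,1]$ and with integral $1$, and let $\widehat\phi(y)=\int\phi(x)e(-xy)\d x$. For real $k$, define the local average
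\[
c(k;W)=\frac1W\sum_{j\in\mathbb{Z}}\phi\Big(\frac{j-k}{W}\Big)\,c_j.
\]
On this average the damped mass is recovered, and the prime powers account for the correlations at every lag.

\begin{theorem}\label{thm:cov}
Assume RH. Uniformly for $0\le k\le M$ and $2\le W\le L$, we have
\[
c(k;W)=\Big(1-\frac kM\Big)\frac{2}{L^2}\sum_{n=2}^\infty\frac{\Lambda^2(n)}{n}\,\widehat\phi\Big(\frac{W\log n}{L}\Big)\cos\Big(\frac{2\pi k\log n}{L}\Big)+O_\phi\Big(\frac{\log W}{W^3}\Big).
\]
\end{theorem}

To describe the different ranges of $k$, let
\[
\cZ(s)=\sum_{n=2}^\infty\frac{\Lambda^2(n)}{n^s}=\Big(\frac{\zeta'}{\zeta}\Big)'(s)-\sum_p\frac{\log^2p}{(p^s-1)^2},
\]
where the second expression gives the continuation to $\re s>\frac12$.

\begin{corollary}\label{cor:ranges}
Assume RH, and let $T\to\infty$.
\begin{enumerate}
\item[\textup{(a)}] If $k\to\infty$ and $k=o(L)$, then $c(k;k^{3/4})\sim-1/(2\pi^2k^2)$.
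\item[\textup{(b)}] If $k\to\infty$ and $k\ll L$, then
\[
c(k;k^{3/4})=\frac{2}{L^2}\,\re\cZ\Big(1+\frac{2\pi ik}{L}\Big)+o\Big(\frac1{k^2}\Big).
\]
\item[\textup{(c)}] There is a constant $A>0$ such that every subinterval of $[0,M/2]$ of length $AL$ contains integers $k$ and $k'$ with $c_k>1/(AL^2)$ and $c_{k'}<-1/(AL^2)$.
\end{enumerate}
\end{corollary}

Part (a) is Dyson's law, and part (b) is the arithmetic formula predicted in \cite{BLS}, both in locally averaged form. Part (c) concerns individual covariances, and it confirms Odlyzko's observation that they do not decay with the lag. We do not evaluate individual $c_k$, nor $P(\alpha)$ at frequencies bounded away from $0$. Both depend on the distribution of the zeros at the scale of the mean spacing, which remains unknown.

\section{A representation formula for $P(\alpha)$}
As in the work of Selberg and Goldston \cite{Go} on the variance of $S(t)$, we separate a sum over primes from a remainder that depends on the zeros. Here the object to be decomposed is $e(\alpha S(t))$. We keep the small primes in the exponential and expand everything else to first order.

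\subsection{Some auxiliary polynomials}
The letter $q$ always denotes a prime power $p^\nu$. Put $X=H^{1/100}$ and $\kappa_0=\eta/2000$. For $0<\kappa\le\kappa_0$, let
\[
J=(\kappa,2\kappa],\qquad J'=(\kappa/2,4\kappa],\qquad Y=\exp(\kappa^2L),\qquad Z=Y^{12}.
\]
These parameters satisfy
\begin{equation}\label{eq:params}
Z\le e^{\kappa L/4},\qquad 10\kappa L\le\tfrac12\log X,\qquad \sum_{p\le Y}\frac1p=\log L+O\Big(\log\frac1\kappa\Big).
\end{equation}
The last estimate follows from Mertens' theorem if $Y\ge2$. If $Y<2$, it holds because $\kappa<L^{-1/2}$.

\smallskip

We write $\langle f\rangle=H^{-1}\int_T^{T+H}f(t)\d t$ and $\|f\|_j=\langle|f|^j\rangle^{1/j}$. A \textit{polynomial of height at most $Q$} is a sum $A(t)=\sum_{h(r)\le Q}a_rr^{-it}$. Let $z_p$ be independent random variables, uniform on the unit circle, and extend $r\mapsto z_r$ multiplicatively. We set $A^*=\sum a_rz_r$ and $\|A^*\|_j=(\E|A^*|^j)^{1/j}$.

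\begin{lemma}\label{lem:mv}
If $A$ has height at most $X$, then $\|A\|_{2j}\ll\|A^*\|_{2j}$ for integers $1\le j\le8$. In particular, if $a_q\ll q^{-1/2}$, then
\[
\bigg\|\sum_{q\le X}a_qq^{-it}\bigg\|_{16}\ll1+\bigg(\sum_{p\le X}|a_p|^2\bigg)^{1/2}.
\]
The same bounds hold on any interval of length $H$.
\end{lemma}
\begin{proof}
The logarithms of distinct rationals of height at most $Q$ differ by at least $Q^{-2}$. Since $A^j$ has height at most $X^8$, its frequencies are $X^{-16}$-separated. By Montgomery and Vaughan \cite{MV}, a sum with $\delta$-separated frequencies and coefficients $b_r$ has mean square $(1+O(1/(\delta H)))\sum|b_r|^2$ on an interval of length $H$. This proves the first claim. For the second, we apply the elementary inequality
\begin{equation}\label{eq:khin}
\E\bigg|\sum_pa_pz_p\bigg|^{2j}\le j!\bigg(\sum_p|a_p|^2\bigg)^j
\end{equation}
to the primes and to their squares. The higher powers contribute $O(1)$.
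\end{proof}

Define
\[
S_X(t)=-\frac1\pi\sum_{q\le X}\frac{\sin(t\log q)}{\nu\sqrt q},\qquad B(t)=-\frac1\pi\sum_{p\le Y}\frac{\sin(t\log p)}{\sqrt p}=\sum_{j\ge0}B_j(t),
\]
where $B_j$ contains the primes with $Y^{2^{-j-1}}<p\le Y^{2^{-j}}$. We approximate $e(\alpha B)$ by truncating the exponential series separately on each block, a device used by Harper \cite{Ha} and by Radziwi\l\l\ and Soundararajan \cite{RS}. Let
\[
\tau_n(y)=\sum_{0\le l<n}\frac{(iy)^l}{l!},\qquad n_j=2j+4,\qquad
D_\alpha(t)=\prod_{j\ge0}\tau_{n_j}\big(2\pi\alpha B_j(t)\big)=\sum_sd_s(\alpha)\,s^{-it}.
\]
As $\sum n_j2^{-j}=12$, the polynomial $D_\alpha$ has height at most $Z$, and it involves only primes $p\le Y$. If $Y<2$, then $B=0$ and $D_\alpha=1$. Put $g_\alpha=D_\alpha\,e(-\alpha B)$.

\begin{lemma}\label{lem:D}
There is a function $\Pi(t)\ge0$ with $\|\Pi\|_8\ll1$ such that, for $0\le\alpha\le\frac12$,
\begin{enumerate}
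\item[\textup{(a)}] $|g_\alpha|\le\Pi$ and $|\partial_\alpha g_\alpha|\le4\alpha^3\Pi$;
\item[\textup{(b)}] $\|D_\alpha^*-e(\alpha B^*)\|_2\ll\alpha^4$, $\ \sum_s|d_s(\alpha)|^2\ll1$, and $\ \sum_s|d_s'(\alpha)|^2\ll\log L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For real $y$, the function $\theta_n(y)=e^{-iy}\tau_n(y)$ satisfies
\begin{equation}\label{eq:theta}
\theta_n(0)=1,\qquad|\theta_n'(y)|=\frac{|y|^{n-1}}{(n-1)!},\qquad|\theta_n(y)|\le1+\frac{|y|^n}{n!}.
\end{equation}
Since $g_\alpha=\prod_j\theta_{n_j}(2\pi\alpha B_j)$ and each $n_j$ is even, we have $|g_\alpha|\le\Pi_\alpha$ and $|\partial_\alpha g_\alpha|\le\partial_\alpha\Pi_\alpha$, where
\[
\Pi_\alpha=\prod_{j\ge0}\Big(1+\frac{(2\pi\alpha B_j)^{n_j}}{n_j!}\Big).
\]
As a polynomial in $\alpha$, the function $\Pi_\alpha-1$ has nonnegative coefficients and is divisible by $\alpha^4$. Also $n\alpha^{n-1}\le4\alpha^3$ for $n\ge4$. Hence (a) holds with $\Pi=\Pi_1$. This is a polynomial of height at most $Z\le X$. By Lemma \ref{lem:mv}, the independence of the $B_j^*$, and \eqref{eq:khin},
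\[
\|\Pi\|_8\ll\|\Pi^*\|_8\le\prod_{j\ge0}\Big(1+\frac{(C\sqrt{n_j})^{n_j}}{n_j!}\Big)\ll1
\]
for an absolute constant $C$, since $\sum1/p\ll1$ on each block.

The inequalities in (a) also hold in the random model. They give $|D_\alpha^*-e(\alpha B^*)|\le\alpha^4\Pi^*$ and $|\partial_\alpha D_\alpha^*|\ll(1+|B^*|)\Pi^*$. Part (b) follows from Parseval's identity and the bound $\|B^*\|_4\ll\sqrt{\log L}$.
\end{proof}

\subsection{Representation formula}
By \eqref{eq:RvM} and Taylor's theorem, there is a real number $C_T$ such that
\begin{equation}\label{eq:linear}
N(t)=\frac{Lt}{2\pi}+C_T+S(t)+\varepsilon(t),\qquad\varepsilon(t)\ll T^{2\eta-1},
\end{equation}
for $T-H\le t\le T+2H$ away from the ordinates. This is where we use $\eta<\frac12$. Define
\[
f_\alpha=g_\alpha\,\theta_2\big(2\pi\alpha(S-B)\big)\,e(-\alpha\varepsilon)-1,\qquad
U_\alpha=D_\alpha\big(1+2\pi i\alpha(S_X-B)\big)=\sum_ru_r(\alpha)\,r^{-it},
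\]
and
\[
G(\alpha)=\sqrt M\,\big\langle U_\alpha\,e^{i\alpha Lt}\big\rangle,\qquad
R_1(\alpha)=\sqrt M\,\big\langle D_\alpha(S-S_X)\,e^{i\alpha Lt}\big\rangle,\qquad
R_2(\alpha)=\sqrt M\,\big\langle f_\alpha\,e(\alpha N)\big\rangle.
\]
The term $G$ involves only primes, while $R_1$ and $R_2$ depend on the zeros.

\begin{lemma}\label{lem:rep}
For $L^{-3}\le\kappa\le\kappa_0$ and $\alpha\in J$, we have
\[
\sqrt{P(\alpha)}=|G(\alpha)|+O\big(|R_1(\alpha)|+|R_2(\alpha)|+H^{-1/3}\big).
\]
\end{lemma}
\begin{proof}
We have $N(t)=n$ on $(\gamma_n,\gamma_{n+1})$, and $\gamma_{n+1}-\gamma_n\ll1$ by \eqref{eq:RvM}. Therefore
\[
\sum_{n\in\cI}\delta_n\,e(n\alpha)=\frac L{2\pi}\sum_{n\in\cI}\int_{\gamma_n}^{\gamma_{n+1}}e(\alpha N(t))\d t=M\langle e(\alpha N)\rangle+O(L).
\]
Also $\sum_{n\in\cI}e(n\alpha)\ll1/\alpha\le L^3$. Finally, \eqref{eq:linear} gives the identity
\[
(1+f_\alpha)\,e(\alpha N)=e(\alpha C_T)\,e^{i\alpha Lt}\big(U_\alpha+2\pi i\alpha D_\alpha(S-S_X)\big).
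\]
Averaging over $t$ proves the lemma.
\end{proof}

\section{Contributions from the zeros}
We assume RH for the rest of the paper.

\subsection{Auxiliary lemmas}
We need two facts about $S-S_X$: it is bounded on average, and it has almost no low frequencies. These are short-interval forms of results of Selberg and of Titchmarsh and Goldston \cite{Go}, respectively.

\begin{lemma}\label{lem:S}
We have
\begin{enumerate}
\item[\textup{(a)}] $\displaystyle\int_{T-H}^{T+2H}|S(t)-S_X(t)|^{16}\d t\ll H$;
\item[\textup{(b)}] $\displaystyle\int_T^{T+H}\big(S(t)-S_X(t)\big)e^{ivt}\d t\ll X^2$, uniformly for real $|v|\le\frac12\log X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x=\sqrt X$, $\sigma_1=\frac12+\frac1{\log x}$, and $\Lambda_x(n)=\Lambda(n)\min\{1,\log(x^2/n)/\log x\}$. Selberg's formula \cite[Theorem 14.21]{Ti} states that
\[
S(t)=-\frac1\pi\sum_{2\le n\le x^2}\frac{\Lambda_x(n)\sin(t\log n)}{n^{\sigma_1}\log n}+O\bigg(\frac1{\log x}\bigg|\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\bigg|+\frac{\log t}{\log x}\bigg).
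\]
Hence $S-S_X\ll1+|A_1|+|A_2|$, where $A_1$ and $A_2$ are sums $\sum_{q\le X}a_qq^{-it}$ with $a_q\ll\Lambda(q)/(\sqrt q\log X)$. Part (a) now follows from Lemma \ref{lem:mv}.

For part (b), let $F(s)=\log\zeta(s)-\sum_{q\le X}\nu^{-1}q^{-s}$, so that $S-S_X=\frac1\pi\im F(\frac12+it)$. As $v$ may have either sign, it is enough to bound $\int_T^{T+H}F(\frac12+it)e^{ivt}\d t$. We integrate $F(s)e^{v(s-1/2)}$ around the rectangle $\frac12\le\sigma\le2$, $T\le t\le T+H$. The estimate
\[
\log\zeta(s)=\sum_{|t-\gamma_n|\le1}\log(s-\tfrac12-i\gamma_n)+O(L)
\]
of \cite[Theorem 9.6(B)]{Ti} shows that the singularities on the left side are harmless and that $\int_{1/2}^2|\log\zeta(\sigma+it)|\d\sigma\ll L$. The horizontal sides therefore contribute $O(X^{3/4}(L+\sqrt X))$. Integrating term by term, the right side contributes
\[
\ll X^{3/4}\sum_{q>X}\frac1{q^2(\log q-v)}\ll1.\qedhere
\]
\end{proof}

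The next lemma is Parseval's inequality with the index as the variable. It allows us to discard the unknown local behavior of the zeros, even though $S(t)$ is unbounded. The bound for moments of gaps goes back to Fujii \cite{Fu}.

\begin{lemma}\label{lem:parseval}
We have $\int_0^1P(\alpha)\d\alpha\ll1$. Moreover, for every $f\in L^4[T,T+H]$,
\[
M\int_0^1\big|\langle f\,e(\alpha N)\rangle\big|^2\d\alpha\ll\|f\|_4^2.
\]
\end{lemma}
\begin{proof}
Let $n$ run over the indices for which $[\gamma_n,\gamma_{n+1}]$ meets $[T,T+H]$. Let $2\le\lambda\ll L$ and $y=2\pi\lambda/L$. Since $\sum_{p\le X}|p^{iy}-1|^2/p\ll\log\lambda$, Lemmas \ref{lem:mv} and \ref{lem:S} give
\[
\int_{T-H/2}^{T+3H/2}|S(t+y)-S(t)|^4\d t\ll H\log^2\lambda.
\]
If $\delta_n\ge2\lambda$, then $N(t+y)=N(t)$ on the first half of $(\gamma_n,\gamma_{n+1})$. There we have $|S(t+y)-S(t)|\ge\lambda/2$, by \eqref{eq:linear}. Thus $\sum_{\delta_n\ge2\lambda}\delta_n\ll M\lambda^{-4}\log^2\lambda$. Summing over dyadic $\lambda$, we obtain $\sum\delta_n^3\ll M$, which implies the first claim.

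Now let $I_n=(\gamma_n,\gamma_{n+1})\cap[T,T+H]$. By Parseval's identity and H\"older's inequality, the left-hand side of the second claim is
\[
\frac M{H^2}\sum_n\bigg|\int_{I_n}f\bigg|^2\le\frac M{H^2}\bigg(\sum_n|I_n|^3\bigg)^{1/2}\bigg(\int_T^{T+H}|f|^4\bigg)^{1/2}\ll\|f\|_4^2,
\]
since $\sum|I_n|^3\ll H/L^2$.
\end{proof}

\subsection{Estimating $R_1$ and $R_2$}

\begin{lemma}\label{lem:R}
Let $L^{-3}\le\kappa\le\kappa_0$. Then $R_1(\alpha)\ll H^{-1/3}$ for $\alpha\in J$, and $\|R_2\|_{L^2(J)}\ll\kappa^2\log(1/\kappa)$.
\end{lemma}
\begin{proof}
The polynomial $D_\alpha$ has at most $Z^2$ terms, so $\sum_s|d_s(\alpha)|\ll Z\le X$. By \eqref{eq:params}, each frequency $v=\alpha L-\log s$ satisfies $|v|\le\frac12\log X$. Part (b) of Lemma \ref{lem:S} gives $R_1\ll\sqrt M\,X^3/H\ll H^{-1/3}$.

For $0\le\beta\le2\kappa$, Lemma \ref{lem:D}, \eqref{eq:theta}, and the bound $\varepsilon(t)\ll\kappa$ show that
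\[
|\partial_\beta f_\beta|\ll\kappa\,\Pi\,\big(1+(S-B)^2\big).
\]
By Lemmas \ref{lem:mv} and \ref{lem:S} and by \eqref{eq:params}, we have
\[
\|S-B\|_{16}^2\ll1+\sum_{Y<p\le X}\frac1p\ll\log\frac1\kappa.
\]
H\"older's inequality now yields $\|\partial_\beta f_\beta\|_4\ll\kappa\log(1/\kappa)$. Since $f_0=0$,
\[
|R_2(\alpha)|\le\int_0^{2\kappa}\sqrt M\,\big|\big\langle(\partial_\beta f_\beta)\,e(\alpha N)\big\rangle\big|\d\beta\qquad(\alpha\in J).
\]
The bound for $R_2$ follows from Minkowski's inequality and Lemma \ref{lem:parseval}, applied for each $\beta$.
\end{proof}

\section{Contributions from the primes}
\subsection{The masses $m(r)$}
For a positive rational $s$, put
\[
w_\alpha(s)=L^{-2\alpha^2}\prod_{p^\nu\|h(s)}\frac{\alpha^2}{\nu^2p^\nu},
\]
so that $m(r)=w_{\alpha_r}(r)$. Bounding the sum by an Euler product over $p\le H$, we see that
\begin{equation}\label{eq:wtotal}
\sum_{h(s)\le H}w_\alpha(s)\le1+O(\alpha^2)\qquad(0\le\alpha\le2).
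\end{equation}
Given $\kappa\le\kappa_0$, let $\cG_0$ be the set of $s$ for which $h(s)$ is squarefree with no prime factor above $Y$. Let $\cG=\{s\in\cG_0:h(s)\le Z\}$ and $\rho_\alpha=\prod_{p\le Y}(1+2\alpha^2/p)$.

\begin{lemma}\label{lem:w}
For $0<\kappa\le\kappa_0$ and $\alpha\in J'$, we have
\begin{enumerate}
\item[\textup{(a)}] $\rho_\alpha L^{-2\alpha^2}=1+O\big(\kappa^2\log\frac1\kappa\big)$ and $\sum_{s\in\cG_0\setminus\cG}w_\alpha(s)\ll\kappa^2$;
\item[\textup{(b)}] $\sum_{s\in\cG}w_\alpha(s)=1+O\big(\kappa^2\log\frac1\kappa\big)$;
\item[\textup{(c)}] $\sum_{s\in\cG,\ \omega(s)=j}w_\alpha(s)=\pi_j(2\alpha^2\log L)+O\big(\kappa^2\log\frac1\kappa\big)$, uniformly in $j$;
\item[\textup{(d)}] $\sum_{s\in\cG}\big|\partial_\alpha\sqrt{w_\alpha(s)}\big|^2\ll\log^2L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{eq:params}. The total weight of $\cG_0$ is $\rho_\alpha L^{-2\alpha^2}$. Dividing by it, we obtain a probability measure under which the events $p\mid h(s)$ are independent, with probabilities $2\alpha^2/(p+2\alpha^2)$. The mean of $\log h(s)$ is $O(\alpha^2\log Y)$, so Markov's inequality completes (a). Part (b) follows from (a).

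By Le Cam's inequality \cite{LC}, a sum of independent Bernoulli variables with parameters $b_p$ is within $\sum b_p^2$, in total variation, of the Poisson law with the same mean. Here $\sum b_p^2\ll\kappa^4$, and the mean is $2\alpha^2\log L+O(\kappa^2\log(1/\kappa))$. Since $|\pi_j'|\le1$, this proves (c). Finally,
\[
\partial_\alpha\sqrt{w_\alpha(s)}=\Big(\frac{\omega(s)}\alpha-2\alpha\log L\Big)\sqrt{w_\alpha(s)},
\]
and the mean of $\omega(s)^2$ is $O(\alpha^2\log L+\alpha^4\log^2L)$. This gives (d).
\end{proof}

We call a rational $r$ with $\alpha_r\in J'$ \textit{principal} if $r=qs$, where $s\in\cG$ and $q$ is a power of a prime $p>Y$. This representation is unique, and
\begin{equation}\label{eq:mqs}
m(qs)=\frac{\alpha^2}{\nu^2q}\,w_\alpha(s),\qquad\text{where }\alpha=\alpha_{qs}.
\end{equation}
By \eqref{eq:params}, the conditions $h(s)\le Z$ and $\alpha_{qs}\in J'$ force
\begin{equation}\label{eq:qrange}
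e^{\kappa L/4}\le q\le X.
\end{equation}
In particular, principal rationals have height at most $X^2$. If $Y\ge2$, then $\kappa L\gg\sqrt L$, and so
\begin{equation}\label{eq:powers}
\sum_{\substack{q=p^\nu\ge e^{\kappa L/4}\\ p\le Y}}\frac1{\sqrt q}\ll Ye^{-\kappa L/8}\ll L^{-10}.
\end{equation}

\begin{lemma}\label{lem:m}
In the following sums, $r$ runs over $\cR$.
\begin{enumerate}
\item[\textup{(a)}] For $0<\kappa\le\frac12$, we have $\sum_{\alpha_r\le\kappa}m(r)\ll\kappa^2$. In particular, $\sum_rm(r)\ll1$.
\item[\textup{(b)}] For $0<\kappa\le\kappa_0$, the non-principal $r$ with $\alpha_r\in J'$ have total mass $O(\kappa^4\log^2(1/\kappa))$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\kappa\le L^{-1/2}$. The prime powers with $\alpha_q\le\kappa$ have mass at most $L^{-2}\sum_{q\le e^{\kappa L}}\Lambda^2(q)/q\ll\kappa^2$. The $r$ with $\omega(r)\ge2$ and $\alpha_r\le4\kappa$ have mass at most
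\[
\sum_{j\ge2}\frac1{j!}\bigg(32\kappa^2\sum_{q\le H}\frac1q\bigg)^j\ll\kappa^4\log^2L.
\]
This proves (a) in this range, and it proves (b) when $Y<2$.

Now let $1/L\le\kappa\le\frac12$. Divide $(\kappa/2,4\kappa]$ into $O(\kappa L)$ intervals $I$ of length at most $1/L$, and let $\beta$ be the right endpoint of $I$. If $r=a/b$ and $\alpha_r\in I$, then $m(r)\ll w_\beta(r)$ and $\kappa L/2\le\sum_{q\|a}\log q$. Also $w_\beta(r)\log q\le w_\beta(r/q)\,\beta^2\Lambda(q)/q$ when $q\|a$. Hence, for any $\mathcal{S}\subseteq\cR$,
\[
\sum_{\substack{r\in\mathcal{S}\\ \alpha_r\in I}}m(r)\ll\frac\kappa L\sum_{h(s)\le H}w_\beta(s)\sum_{\substack{q:\ qs\in\mathcal{S}\\ \alpha_{qs}\in I}}\frac{\Lambda(q)}q.
\]
The inner sum is $O(1)$, because $\log q$ lies in an interval of length at most $1$. Taking $\mathcal{S}=\cR$, using \eqref{eq:wtotal}, and summing over $I$ and over dyadic $\kappa$, we obtain (a).

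For (b) with $Y\ge2$, let $\mathcal{S}$ be the set of non-principal rationals. The $s\notin\cG$ have total weight $O(\kappa^2\log(1/\kappa))$, by \eqref{eq:wtotal} and part (b) of Lemma \ref{lem:w}. If $s\in\cG$, then $q$ must be a power of a prime $p\le Y$, and the inner sum is $O(L^{-10})$ by \eqref{eq:qrange} and \eqref{eq:powers}. Summing over $I$ completes the proof.
\end{proof}

\subsection{The coefficients of $U_\alpha$}

\begin{lemma}\label{lem:u}
For $0<\kappa\le\kappa_0$, we have
\[
\sum_{r\in\cR,\ \alpha_r\in J'}\Big(|u_r(\alpha_r)|-\sqrt{m(r)}\Big)^2\ll\kappa^4\log^2\frac1\kappa.
\]
\end{lemma}
\begin{proof}
We have $2\pi i(S_X-B)=\sum'_{q\le X}(q^{-it}-q^{it})/(\nu\sqrt q)$, where the dash indicates that primes $p\le Y$ are omitted. If $\alpha_r\in J'$, then $r>Z$, and so
\begin{equation}\label{eq:ur}
u_r(\alpha)=\alpha\sideset{}{'}\sum_{q\le X}\frac{d_{r/q}(\alpha)}{\nu\sqrt q}.
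\end{equation}
If $Y<2$, this vanishes unless $r$ is a prime power, and $u_q(\alpha_q)=L^{\alpha_q^2}\sqrt{m(q)}$. Since $L^{\alpha_q^2}=1+O(\kappa^2\log(1/\kappa))$, the result follows from Lemma \ref{lem:m}.

Assume now that $Y\ge2$. For $s=a/b\in\cG$, let $\widetilde d_s(\alpha)=\mu(b)\sqrt{w_\alpha(s)}$, and let $\widetilde d_s=0$ for all other $s$. We claim that
\begin{equation}\label{eq:dd}
\sum_s\big|d_s(\alpha)-\widetilde d_s(\alpha)\big|^2\ll\kappa^2\qquad(\alpha\in J').
\end{equation}
To see this, write $e(\alpha B^*)=\prod_{p\le Y}e^{iy_p}$, where $iy_p=\alpha(z_p-\overline{z_p})/\sqrt p$. The variables $y_p$ are real, symmetric, and independent, and $\E y_p^2=2\alpha^2/p$. Thus $\Psi=\rho_\alpha^{-1/2}\prod_{p\le Y}(1+iy_p)$ has norm $1$, and
\[
\E\big[\Psi\,e(-\alpha B^*)\big]=\prod_{p\le Y}\frac{\E[\cos y_p+y_p\sin y_p]}{(1+2\alpha^2/p)^{1/2}}=\prod_{p\le Y}\Big(1+O\Big(\frac{\alpha^4}{p^2}\Big)\Big)=1+O(\kappa^4).
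\]
With part (b) of Lemma \ref{lem:D}, this gives $\|D_\alpha^*-\Psi\|_2\ll\kappa^2$. The coefficient of $z_s$ in $\Psi$ is $(\rho_\alpha L^{-2\alpha^2})^{-1/2}\mu(b)\sqrt{w_\alpha(s)}$ for $s\in\cG_0$, and is zero otherwise. So \eqref{eq:dd} follows from part (a) of Lemma \ref{lem:w}.

By the derivative bounds in Lemmas \ref{lem:D} and \ref{lem:w}, for each interval $I\subseteq J'$ of length at most $1/L$,
\begin{equation}\label{eq:sup}
\sum_s\sup_I\big|d_s-\widetilde d_s\big|^2\ll\kappa^2+\frac{\log^2L}{L^2}\ll\kappa^2,\qquad\text{and also}\qquad\sum_s\sup_{J'}|d_s|^2\ll\log L.
\end{equation}
By the second bound and \eqref{eq:powers}, the powers of primes $p\le Y$ in \eqref{eq:ur} contribute $O(L^{-9})$ to the $\ell^2$ norm of the sequence $u_r(\alpha_r)$. Once they are removed, at most one term remains for each $r$. Replacing $d_s$ by $\widetilde d_s$ in these terms changes the sequence by one whose squared norm is
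\[
\ll\kappa^2\sum_I\sum_{h(s)\le Z}\sup_I\big|d_s-\widetilde d_s\big|^2\sum_{q:\ \alpha_{qs}\in I}\frac{\Lambda(q)}{q\log q}\ll\kappa^4.
\]
Here we divided $J'$ into $O(\kappa L)$ intervals $I$, and the innermost sum is $O(1/(\kappa L))$ by \eqref{eq:qrange}. By \eqref{eq:mqs}, the resulting sequence has modulus $\sqrt{m(r)}$ at principal $r$ and vanishes elsewhere. Part (b) of Lemma \ref{lem:m} finishes the proof.
\end{proof}

\subsection{Summing over the lines}

\begin{lemma}\label{lem:sum}
For $0<\kappa\le\kappa_0$, uniformly for real $|k|\le T$ and for $j\ge0$, we have
\begin{align*}
&\textup{(a)}\ \sum_{r\in\cR,\ \alpha_r\in J}m(r)\,e(k\alpha_r)=\frac1{L^2}\sum_{\alpha_q\in J}\frac{\Lambda^2(q)}q\,e(k\alpha_q)+O(\kappa^3);\\
&\textup{(b)}\ \sum_{\substack{r\in\cR,\ \alpha_r\in J\\ \omega(r)=j+1}}m(r)=\int_J\alpha\,\pi_j(2\alpha^2\log L)\d\alpha+O\Big(\kappa^3+\frac\kappa L\Big).
\end{align*}
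\end{lemma}
\begin{proof}
By Lemma \ref{lem:m}, we may restrict to principal $r$. If $Y<2$, these are the prime powers, $m(q)=L^{-2\alpha_q^2}\Lambda^2(q)/(qL^2)$, and $\kappa^2\log L\ll\kappa$. Part (a) follows at once, and part (b) follows from
\begin{equation}\label{eq:mertens}
\sum_{q\le x}\frac{\Lambda^2(q)}q=\frac12\log^2x+O(\log x)\qquad(x\ge1).
\end{equation}

Let $Y\ge2$. Lemma \ref{lem:w} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:BV}
\sum_{s\in\cG}\bigg(\sup_{\alpha\in J}w_\alpha(s)+\int_J|\partial_\alpha w_\alpha(s)|\d\alpha\bigg)\ll\log L.
\end{equation}
Since $\kappa L\gg\sqrt L$, the $r=qs$ with $\nu\ge2$ have mass $O(L^{-10})$, by \eqref{eq:mqs}, \eqref{eq:qrange}, and \eqref{eq:BV}. On RH, we have $\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\ll\log(|t|+2)$ for $\sigma\ge\frac23$. Perron's formula therefore yields
\[
\sum_{p\le x}p^{i\Delta}\log p=\frac{x^{1+i\Delta}}{1+i\Delta}+O(x^{2/3}L^3)\qquad(2\le x\le T,\ |\Delta|\le T).
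\]
We take $\Delta=2\pi k/L$ and sum by parts over $p\ge e^{\kappa L/4}$, using \eqref{eq:BV} to sum the errors over $s$. For any subset $\cG'\subseteq\cG$, this gives
\begin{align*}
\sum_{s\in\cG'}\ \sum_{p:\ \alpha_{ps}\in J}m(ps)\,e(k\alpha_{ps})&=\sum_{s\in\cG'}\int_J\frac{\alpha^2}{\alpha-\alpha_s}\,w_\alpha(s)\,e(k\alpha)\d\alpha+O(L^{-10})\\
&=\int_J\alpha\,e(k\alpha)\sum_{s\in\cG'}w_\alpha(s)\d\alpha+O(\kappa^3),
\end{align*}
because $|\alpha_s|\le12\kappa^2$. Taking $k=0$ and $\cG'=\{s\in\cG:\omega(s)=j\}$, we obtain (b) from Lemma \ref{lem:w}. Taking $\cG'=\cG$, we find that the left-hand side of (a) is $\int_J\alpha\,e(k\alpha)\d\alpha+O(\kappa^3)$. The same partial summation gives this value for the right-hand side.
\end{proof}

\section{Proofs of main theorems}
We repeatedly use the bound $\int_{|\beta|>y}K(\beta)\d\beta\ll1/(My)$.

\subsection{Proof of Theorem \ref{thm:lines}}
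We first show that
\begin{equation}\label{eq:band}
\int_J|P(\alpha)-P_0(\alpha)|\d\alpha\ll\kappa^3\log\frac1\kappa\qquad(L^{-3}\le\kappa\le\kappa_0).
\end{equation}
Let $\xi(\beta)=\sqrt M\,\langle e^{i\beta Lt}\rangle$. Then $|\xi|^2=K$, $|\xi(\beta)|\le1/(\sqrt M|\beta|)$, and
\[
G(\alpha)=\sum_{h(r)\le X^2}u_r(\alpha)\,\xi(\alpha-\alpha_r).
\]
This sum has at most $X^4$ terms, and Lemma \ref{lem:D} gives $u_r,u_r'\ll X$ on $[0,\frac12]$. For $\alpha\in J$, each term with $\alpha_r\notin J'$ is $O(XL^3/\sqrt M)$. In each other term, we may replace $u_r(\alpha)$ by $u_r(\alpha_r)$ with an error $O(X/\sqrt M)$. Hence $G=G_0+O(H^{-1/3})$ on $J$, where
\[
G_0(\alpha)=\sum_{\alpha_r\in J'}u_r(\alpha_r)\,\xi(\alpha-\alpha_r).
\]
By Lemmas \ref{lem:rep} and \ref{lem:R},
\begin{equation}\label{eq:sqrtP}
\big\|\sqrt P-|G_0|\big\|_{L^2(J)}\ll\kappa^2\log\frac1\kappa.
\end{equation}

The points $\alpha_r$ occurring in $G_0$ are at least $1/(LX^4)$ apart. So, for $r\ne r'$ and each $\alpha$, one of $\xi(\alpha-\alpha_r)$ and $\xi(\alpha-\alpha_{r'})$ is $O(LX^4/\sqrt M)$. Each of these functions has norm at most $1$ in $L^1(J)$. Expanding the square, we obtain
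\begin{equation}\label{eq:diag}
\int_J\bigg||G_0(\alpha)|^2-\sum_{\alpha_r\in J'}|u_r(\alpha_r)|^2K(\alpha-\alpha_r)\bigg|\d\alpha\ll\frac{LX^{14}}{\sqrt M}\ll H^{-1/3}.
\end{equation}
By Lemmas \ref{lem:m} and \ref{lem:u} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:masses}
\sum_{\alpha_r\in J'}|u_r(\alpha_r)|^2\ll\kappa^2,\qquad\sum_{r\in\cR,\ \alpha_r\in J'}\Big||u_r(\alpha_r)|^2-m(r)\Big|\ll\kappa^3\log\frac1\kappa.
\end{equation}
In particular $\|G_0\|_{L^2(J)}\ll\kappa$, and \eqref{eq:sqrtP} gives $\int_J\big|P-|G_0|^2\big|\ll\kappa^3\log(1/\kappa)$. The lines of $P_0$ with $\alpha_r\notin J'$ have mass $O(1/(M\kappa))$ on $J$. Together with \eqref{eq:diag} and \eqref{eq:masses}, these estimates prove \eqref{eq:band}.

\smallskip

It remains to treat the two ends of the range. By \eqref{eq:linear}, the partial sums $x_n=\sum_{j\in\cI,\ j\le n}(\delta_j-1)$ are $O(L)$, and so
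\[
\sum_{n\in\cI}(\delta_n-1)\,e(n\alpha)=\big(1-e(\alpha)\big)\sum_{n\in\cI}x_n\,e(n\alpha)+O(L).
\]
By Parseval's identity, $P$ has mass $O(L^{-4})$ on $[0,2L^{-3}]$. So does $P_0$, by part (a) of Lemma \ref{lem:m}. Summing \eqref{eq:band} over dyadic intervals proves the theorem for $1/L\le\kappa\le\kappa_0$. For larger $\kappa$, it holds because $P$ and $P_0$ have bounded mass on $[0,\frac12]$. \qed

\subsection{Proof of Theorem \ref{thm:poisson}}
By Theorem \ref{thm:lines} and Lemma \ref{lem:m}, for each fixed $n$ the mass of $P$ on $[0,2^{-n}\kappa]$ is $O(4^{-n}\kappa^2)$ once $T$ is large. It is therefore enough to prove the corresponding formulae on $J$.

At a cost of $o(\kappa^2)$, we replace $P$ by $P_0$ and keep only the principal lines. These have height at most $X^2\le H^{1/10}$. The points $\alpha_r$ with $h(r)\le H^{1/10}$ are at least $H^{-1/5}/L$ apart, and $K$ has mass $O(H^{-1/2})$ outside $[-H^{-1/2},H^{-1/2}]$. So at most two principal lines lie within $H^{-1/2}$ of an endpoint of $J$. By \eqref{eq:mqs} and \eqref{eq:qrange}, their mass is $O(\kappa^2e^{-\kappa L/4})=o(\kappa^2)$. Up to an error $O(H^{-1/2}m(r))$, every other principal line contributes $m(r)$ to the integral over $\Omega_j\cap J$ if $\alpha_r\in J$ and $\omega(r)=j+1$, and contributes nothing otherwise.

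The second formula now follows from part (b) of Lemma \ref{lem:sum}. The first follows in the same way from part (a) with $k=0$ and \eqref{eq:mertens}. Finally, $\int_0^\kappa\alpha\,e^{-2\alpha^2\log L}\d\alpha=\frac{\kappa^2}2(1-e^{-\lambda})/\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:cov}}
Since $P$ is even and has period $1$, Poisson summation gives
\[
c(k;W)=2\int_0^\infty P(\alpha)\,\widehat\phi(W\alpha)\cos(2\pi k\alpha)\d\alpha.
\]
The range $\alpha>\frac12$ contributes $O(W^{-3})$, both for $P$ and for $P_0$. On $[0,\frac12]$, we apply Theorem \ref{thm:lines} with $\kappa=\min\{2^n/W,\frac12\}$ for $n\ge0$, and use the rapid decay of $\widehat\phi$. The mass of $P_0$ on the negative axis is $O(L^{-6})$, by part (a) of Lemma \ref{lem:m} with $\kappa=L^{-3}$ and the tail bound for $K$. Therefore
\[
c(k;W)=2\int_{\R}P_0(\alpha)\,\widehat\phi(W\alpha)\cos(2\pi k\alpha)\d\alpha+O\Big(\frac{\log W}{W^3}\Big).
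\]
In the integral against $K(\alpha-\alpha_r)$, replacing $\widehat\phi(W\alpha)$ by $\widehat\phi(W\alpha_r)$ costs $O(LH^{-1/2})$. As $\widehat K(k)=1-k/M$, we find that
\[
c(k;W)=2\Big(1-\frac kM\Big)\sum_{r\in\cR}m(r)\,\widehat\phi(W\alpha_r)\cos(2\pi k\alpha_r)+O\Big(\frac{\log W}{W^3}\Big).
\]
Summing part (a) of Lemma \ref{lem:sum} over dyadic intervals, and using trivial bounds above $\kappa_0$, we have
\[
\sum_{r\in\cR,\ \alpha_r\le y}m(r)\,e(k\alpha_r)-\frac1{L^2}\sum_{\alpha_q\le y}\frac{\Lambda^2(q)}q\,e(k\alpha_q)\ll y^3\qquad(y>0).
\]
By partial summation, we may thus replace the sum over $r$ by the sum over prime powers, with an error
\[
\ll\int_0^\infty y^3\,W\big|\widehat\phi\,'(Wy)\big|\d y\ll W^{-3}.
\]
This completes the proof. \qed

\section{Transition between ranges}
\begin{proof}[Proof of Corollary \ref{cor:ranges}]
We begin with part (b). Let $W=k^{3/4}$ and $\Delta=2\pi k/L\ll1$. The error term in Theorem \ref{thm:cov} is then $o(k^{-2})$, and the factor $1-k/M$ may be dropped. On RH, there is a constant $C$ such that
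\[
\sum_{\log q\le v}\frac{\Lambda^2(q)}q=\frac{v^2}2+C+E(v),\qquad E(v)\ll e^{-v/3}\qquad(v\ge0).
\]
For a smooth and rapidly decreasing function $\psi$ on $[0,\infty)$, it follows that
\begin{equation}\label{eq:psi}
\sum_q\frac{\Lambda^2(q)}q\,\psi(\log q)=\int_0^\infty v\,\psi(v)\d v-E(0)\psi(0)-\int_0^\infty E(v)\,\psi'(v)\d v.
\end{equation}
Taking $\psi(v)=e^{-zv}$ and letting $z\to i\Delta$ from the right, we get
\[
\re\cZ(1+i\Delta)+\frac1{\Delta^2}=-E(0)+\Delta\int_0^\infty E(v)\sin(\Delta v)\d v.
\]
Now take $\psi(v)=\widehat\phi(Wv/L)\cos(\Delta v)$. The last two terms in \eqref{eq:psi} equal $\re\cZ(1+i\Delta)+\Delta^{-2}+O(W/L)$. Away from the origin, the Fourier transform of $|\alpha|$ is $-1/(2\pi^2x^2)$. Hence
\[
\frac2{L^2}\int_0^\infty v\,\psi(v)\d v=\int_{\R}|\alpha|\,\widehat\phi(W\alpha)\,e(k\alpha)\d\alpha=-\frac1{2\pi^2}\int_{-1}^1\frac{\phi(x)}{(k+Wx)^2}\d x=-\frac{1+o(1)}{2\pi^2k^2}.
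\]
Since $2/(L\Delta)^2=1/(2\pi^2k^2)$, this proves (b). Part (a) follows because $\re\cZ(1+i\Delta)=-\Delta^{-2}+O(1)$ as $\Delta\to0$.

For part (c), choose $\phi\ge0$ supported in $[-\frac14,\frac14]$, so that $\widehat\phi(\log2)>0$. With $W=L$, Theorem \ref{thm:cov} reads
\[
L^2\,c(k;L)=\Big(1-\frac kM\Big)\,\Phi\Big(\frac kL\Big)+o(1),\qquad\Phi(x)=2\sum_q\frac{\Lambda^2(q)}q\,\widehat\phi(\log q)\cos(2\pi x\log q).
\]
The series converges absolutely, so $\Phi$ is uniformly almost periodic. It has mean zero and does not vanish identically. Hence there is a $b>0$ such that $\Phi$ takes a value above $b$ and a value below $-b$ on every interval of length $1/b$. Finally, $c(k;L)$ is a combination of the $c_j$ with $|j-k|\le L/4$, with nonnegative weights whose sum is $1+o(1)$. This proves (c) for a sufficiently large $A$.
\end{proof}

\end{document}
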